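\documentclass[a4paper,11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm, enumitem}
\usepackage[hyperfootnotes=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}

\title{Sharp criteria for It\^o c\`adl\`ag rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine how fast the dyadic Riemann sums of a c\`adl\`ag path have to converge in order to produce a rough path of finite $p$-variation: the uniform errors should be summable to the power $p/2-1$. No further regularity of the path is assumed. A second deterministic criterion reaches Taylor's function $\psi(u)\sim u^2/\log\log(1/u)$. It shows that the It\^o lifts of all semimartingales and of typical non-negative price paths have finite $\psi$-variation, which is optimal and answers a question of Vovk. We also prove the corresponding Burkholder-Davis-Gundy inequality.
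\end{abstract}

\maketitle

\section{Introduction}

Lyons' theory of rough paths~\cite{Lyons} was extended to paths with jumps in \cite{FS,CF,FZ}. To use it as a pathwise version of It\^o calculus, one has to equip a c\`adl\`ag path $X\colon[0,T]\to\R^d$ with
\begin{equation*}
  \XX_{s,t}=\int_s^t (X_{r-}-X_s)\otimes \dd X_r,
\end{equation*}
obtained from left-point Riemann sums, and to show that $X$ has finite $p$-variation and $\XX$ has finite $p/2$-variation for some $p<3$.

Building on work of Perkowski and Pr\"omel~\cite{PP}, Liu and Pr\"omel \cite[Theorem~3.1]{LP} gave a deterministic criterion for this. Let $I^n$ be the Riemann sum for $\int X_-\otimes\dd X$ along the successive times at which $X$ has moved by $2^{-n}$. If $X$ has finite $p$-variation for all $p>2$ and $I^n$ converges uniformly at the rate $2^{-n(1-\varepsilon)}$ for all $\varepsilon>0$, then the limit~$I$ defines a rough path for all $p\in(2,3)$. (Concerning the word ``uniformly'', see Remark~\ref{rem:comparison}.) This approach was developed further by Allan, Liu and Pr\"omel~\cite{ALP}.

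Our first result, Theorem~\ref{thm:rate}, replaces both assumptions by the single condition
\begin{equation*}
  \sum_{n}\|I^n-I\|_\infty^{p/2-1}<\infty,
\end{equation*}
and shows that no slower rate suffices. In particular, the rate $n^{-\beta}$ guarantees finite $p$-variation of the lift if and only if $p>2+2/\beta$.

For the main examples, finite $p$-variation for all $p>2$ is not the exact regularity. By a theorem of Taylor~\cite{Taylor}, the variation of Brownian motion is measured by $\psi(u)\sim u^2/\log\log(1/u)$, and Friz and Oberhauser~\cite{FO} proved the same for its rough path lift. For the lifts of general semimartingales with jumps, the estimates we are aware of are in $p$-variation with $p>2$, see \cite{CF,FZ,FZK,LP}. For typical non-negative c\`adl\`ag price paths there is a gap already for the path itself. Vovk \cite[Proposition~1]{Vovk} obtained finite $\varphi$-variation for moderately growing $\varphi$ with $\sum_j4^j\varphi(2^{-j})<\infty$, which excludes even $u^2/\log(1/u)$, and he asked whether the $\psi$-variation is finite \cite[Section~3]{Vovk}.

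Our second result, Theorem~\ref{thm:psi}, is a deterministic criterion for finite $\psi$-variation of the pair $(X,\XX)$. It applies to every semimartingale (Proposition~\ref{prop:semimartingale}) and to typical non-negative price paths (Theorem~\ref{thm:typical}). Thus the answer to Vovk's question is affirmative, for his original notion of null sets, in every dimension and on the level of rough paths. The same method yields a Burkholder-Davis-Gundy inequality in $\psi$-variation, and with it the exact order $\sqrt{\log(1/(p-2))}$, as $p\downarrow2$, of the constant in the $p$-variation inequality (Theorem~\ref{thm:BDG}).

\smallskip
\noindent{\bf Organization of the paper:} Section~\ref{sec:rate} contains the notation, the rate condition and the examples showing its optimality. Section~\ref{sec:psi} treats $\psi$-variation, first for deterministic paths and then for semimartingales and typical price paths.

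\section{C\`adl\`ag rough paths and the optimal rate condition}\label{sec:rate}

We write $D([0,T];\R^d)$ for the c\`adl\`ag paths, $|\cdot|$ for the Euclidean norm of vectors and matrices, and $\|\cdot\|_\infty$ for the supremum norm. Further, $X_{s,t}:=X_t-X_s$ and $\Delta X_t:=X_t-X_{t-}$. For a function $\Xi_{s,t}$ of $0\le s\le t\le T$ and $r>0$ put
\begin{equation*}
  \|\Xi\|_{r\var}:=\bigg(\sup_{\mathcal P}\sum_{[s,t]\in\mathcal P}|\Xi_{s,t}|^r\bigg)^{1/r},
\end{equation*}
where $\mathcal P$ runs through the finite partitions of $[0,T]$. For a path this is applied to its increments. The symbol $\lesssim$ denotes an inequality up to a constant which does not depend on the times and scales involved. The following notion is from~\cite{FS}.

\begin{definition}
  Let $p\in[2,3)$. A pair $\X=(X,\XX)$ with values in $\R^d\times\R^{d\times d}$ is a \emph{c\`adl\`ag rough path}, written $\X\in\mathcal W^p([0,T];\R^d)$, if $X$ and $\XX_{0,\cdot}$ are c\`adl\`ag, Chen's relation $\XX_{s,t}=\XX_{s,u}+\XX_{u,t}+X_{s,u}\otimes X_{u,t}$ holds for $s\le u\le t$, and $\|X\|_{p\var}+\|\XX\|_{p/2\var}<\infty$.
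\end{definition}

Given $X\in D([0,T];\R^d)$ and $n\ge0$, the dyadic times of level $n$ are
\begin{equation*}
  \tau^n_0:=0,\qquad \tau^n_{k+1}:=\inf\{t\in[\tau^n_k,T]:|X_t-X_{\tau^n_k}|\ge2^{-n}\},\qquad \inf\emptyset:=\infty .
\end{equation*}
Since $X$ is c\`adl\`ag, there is a last index $N_n$ with $\tau^n_{N_n}\le T$, and
\begin{equation}\label{eq:dyadic}
  |X_{\tau^n_k,t}|<2^{-n}\quad\text{for }\tau^n_k\le t<\tau^n_{k+1},\qquad
  |X_{\tau^n_{k-1},\tau^n_k}|\ge2^{-n}\quad\text{for }1\le k\le N_n .
\end{equation}
The Riemann sums and the discrete quadratic variations are
\begin{equation*}
  I^n_t:=\sum_{k=0}^{N_n}X_{\tau^n_k}\otimes X_{\tau^n_k\wedge t,\tau^n_{k+1}\wedge t},\qquad
  Q^n_t:=\sum_{k=0}^{N_n}|X_{\tau^n_k\wedge t,\tau^n_{k+1}\wedge t}|^2 .
\end{equation*}
Expanding the squares gives
\begin{equation}\label{eq:trace}
  Q^n_t=|X_t|^2-|X_0|^2-2\operatorname{tr}I^n_t .
\end{equation}
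Whenever $I^n$ converges uniformly to a function $I$, we set
\begin{equation*}
  e_n:=\|I^n-I\|_\infty,\qquad \XX_{s,t}:=I_t-I_s-X_s\otimes X_{s,t},
\end{equation*}
and call $\X=(X,\XX)$ the \emph{It\^o lift} of $X$. It is c\`adl\`ag and satisfies Chen's relation, so only its variation is in question.

\begin{theorem}\label{thm:rate}
  Let $p>2$.
  \begin{enumerate}[label=\textup{(\roman*)},leftmargin=0.9cm]
    \item If $X\in D([0,T];\R^d)$ and $I^n$ converges uniformly with $\sum_n e_n^{p/2-1}<\infty$, then
    \begin{equation*}
      \|X\|_{p\var}+\|\XX\|_{p/2\var}<\infty .
    \end{equation*}
    In particular, $\X\in\mathcal W^p([0,T];\R^d)$ if $p<3$.
    \item Conversely, let $a_n\downarrow0$ with $\sum_n a_n^{p/2-1}=\infty$. Then there is a continuous path $X\colon[0,T]\to\R^2$, of finite $q$-variation for every $q>2$, such that $I^n$ converges uniformly with $e_n\lesssim a_n+2^{-n/2}$, but $\|\XX\|_{p/2\var}=\infty$.
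  \end{enumerate}
\end{theorem}

For part~(i) we compare the Riemann sums of consecutive levels. This takes the place of the Young estimate used in \cite{PP,LP}. Put
\begin{equation*}
  \XX^n_{s,t}:=I^n_t-I^n_s-X_s\otimes X_{s,t},
\end{equation*}
and let $\nu_n$ be the measure with an atom of mass $|X_{\tau^n_{k-1},\tau^n_k}|^2$ at $\tau^n_k$ for each $1\le k\le N_n$. Every atom has mass at least $4^{-n}$, and $\nu_n(0,T]\le Q^n_T$.

\begin{lemma}\label{lem:levels}
  For every $X\in D([0,T];\R^d)$ there is a constant $C$ such that
  \begin{equation*}
    |X_{s,t}|^2+|\XX^n_{s,t}|\le C\Big(4^{-n}+\sum_{l=0}^n\nu_l(s,t]\Big)\qquad\text{for all }n\ge0,\ s\le t .
  \end{equation*}
\end{lemma}

\begin{proof}
  \textit{1.} If $\nu_m(s,t]=0$, then $[s,t]\subset[\tau^m_k,\tau^m_{k+1})$ for some $k$, and $\XX^m_{s,t}=(X_{\tau^m_k}-X_s)\otimes X_{s,t}$. By~\eqref{eq:dyadic},
  \begin{equation}\label{eq:no points}
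    |X_{s,t}|^2+|\XX^m_{s,t}|\le6\cdot4^{-m}.
  \end{equation}

  \textit{2.} We claim that, for all $m\ge0$ and $s\le t$,
  \begin{equation}\label{eq:consecutive}
    |\XX^{m+1}_{s,t}-\XX^m_{s,t}|\le6\nu_m(s,t]+6\nu_{m+1}(s,t]+2\cdot4^{-m}.
  \end{equation}
  Let $u_1<\dots<u_k$ be the dyadic times of levels $m$ and $m+1$ in $(s,t]$, and let $u_0:=s$, $u_{k+1}:=t$. On $(u_{i-1},u_i]$ the integrands of $I^m$ and $I^{m+1}$ are constant, and they lie within $2^{-m}$ and $2^{-m-1}$ of $X_{u_{i-1}}$, respectively. So the left-hand side of~\eqref{eq:consecutive} is at most $\sum_{i=1}^{k+1}3\cdot2^{-m-1}|X_{u_{i-1},u_i}|$. If $i\le k$, write $u_i=\tau^l_j$ with $l\in\{m,m+1\}$ and put $w:=|X_{\tau^l_{j-1},\tau^l_j}|\ge2^{-l}$. Since $\tau^l_{j-1}\le u_{i-1}<\tau^l_j$, we have $|X_{u_{i-1},u_i}|\le w+2^{-l}\le2w$. Hence the $i$-th term is at most $6w^2=6\nu_l(\{u_i\})$. The last term is at most $2\cdot4^{-m}$ because $|X_{u_k,t}|\le2^{-m}$. This proves~\eqref{eq:consecutive}.

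  \textit{3.} If $\nu_l(s,t]=0$ for all $l\le n$, the lemma follows from~\eqref{eq:no points}. Otherwise let $m\le n$ be minimal with $\nu_m(s,t]>0$, so that $4^{-m}\le\nu_m(s,t]$. If $m\ge1$, apply \eqref{eq:no points} at level $m-1$ and add up~\eqref{eq:consecutive} over the levels $m-1,\dots,n-1$. If $m=0$, note that $|X_{s,t}|^2+|\XX^0_{s,t}|$ is bounded in $(s,t)$ while $\nu_0(s,t]\ge1$, and add up~\eqref{eq:consecutive} over the levels $0,\dots,n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}~(i)]
  Let $r:=p/2$, $\Xi_{s,t}:=|X_{s,t}|^2+|\XX_{s,t}|$ and $\alpha_n:=e_n+4^{-n}$. Then $\sum_n\alpha_n^{r-1}<\infty$. By Lemma~\ref{lem:levels} there is a constant $C>0$ with
  \begin{equation}\label{eq:Xi}
    \Xi_{s,t}\le C\alpha_n+C\sum_{l=0}^n\nu_l(s,t]\qquad\text{for all }n\ge0,\ s\le t.
  \end{equation}
  Choose $\alpha_{-1}$ such that $\Xi\le2C\alpha_{-1}$ everywhere. If $\Xi_{s,t}>0$, let $n\ge0$ be minimal with $2C\alpha_n\le\Xi_{s,t}$. Then \eqref{eq:Xi} gives $\Xi_{s,t}\le2C\sum_{l\le n}\nu_l(s,t]$, and minimality gives $\Xi_{s,t}\le2C\alpha_{l-1}$ for $0\le l\le n$. Therefore
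  \begin{equation}\label{eq:control}
    \Xi_{s,t}^r\le(2C)^r\sum_{l=0}^\infty\alpha_{l-1}^{r-1}\,\nu_l(s,t].
  \end{equation}
  The right-hand side is additive in the interval $(s,t]$. It is finite for $(0,T]$, since $\nu_l(0,T]\le Q^l_T$ and $Q^l_T$ converges by~\eqref{eq:trace}. Summing over a partition completes the proof.
\end{proof}

All our counterexamples come from one construction.

\begin{lemma}\label{lem:example}
  Let $L_m$, $m\ge1$, be powers of two with $1\le L_m\le4^m/2$ and $L_m\to\infty$. There is a continuous path $X\colon[0,T]\to\R^2$, of finite $q$-variation for every $q>2$, for which $I^n$ converges uniformly and the following hold.
  \begin{enumerate}[label=\textup{(\alph*)},leftmargin=0.9cm]
    \item $e_n\lesssim2^{-n}+\sup_{m>n}L_m^{-1}+\sum_{m=1}^n2^{m-n}L_m^{-1}$.
    \item For all $t$ in a dense set containing $T$ one has $\sup_n2^n|I^n_t-I_t|<\infty$.
    \item $\|\XX\|_{r\var}^r\ge2^{-r}\sum_mL_m^{1-r}$ for every $r>1$.
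    \item There is a family of non-overlapping intervals containing, for each $m\ge1$, at least $4^m$ intervals $[s,t]$ with $|X_{s,t}|=2^{-m}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \textit{1. The path.} Give each pair $(m,i)$, $1\le i\le L_m$, the label $(i-\frac12)/L_m$. Order the pairs by their labels, breaking ties by $m$. To $(m,i)$ assign an open interval of length $T2^{-m}/L_m$, called a block of level~$m$, whose left endpoint is the total length assigned to all preceding pairs. The blocks are disjoint and have total length~$T$, so their union is dense in $[0,T]$.

  A loop of level $m$ runs once around the square $[0,2^{-m}]^2$ at constant speed, starting from the origin. On each block of level $m$ let $X$ perform $4^m/(2L_m)$ counterclockwise loops of level~$m$, followed by equally many clockwise ones. Outside the blocks put $X=0$. Then $X=\sum_mX^{(m)}$, where $X^{(m)}$ consists of the $4^m$ loops of level~$m$. This gives~(d). The path $X^{(m)}$ has oscillation $\sqrt2\,2^{-m}$ and length $4\cdot2^m$, so $\|X^{(m)}\|_{q\var}^q\lesssim2^{m(2-q)}$. Hence $X$ is continuous and of finite $q$-variation for $q>2$.

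  \textit{2. The Riemann sums.} Let $Z_m(t):=\int_0^tX^{(m)}\otimes\dd X^{(m)}$, a Stieltjes integral, and let $F_m(t)\in[0,1]$ be the fraction of the length of $X^{(m)}$ covered by time $t$. A full loop of level $m$ increases $F_m$ by $4^{-m}$ and changes $Z_m$ by $\pm4^{-m}J$, according to its orientation, where $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Thus $Z_m$ vanishes outside the blocks of level $m$, and $\|Z_m\|_\infty\lesssim L_m^{-1}$.

  Fix $n$. Outside the finitely many loops of level at most $n$ we have $|X|<2^{-n}$. By induction over these loops, the positive dyadic times of level $n$ are exactly the times at which such a loop has covered a positive integer multiple of the length $2^{-n}$. In particular, each of these loops ends with a dyadic time at which $X=0$. So loops of level $m>n$ do not contribute to $I^n$, while a full loop of level $m\le n$ contributes $\pm4^{-m}J-2^{-m-n}\Id$. On an unfinished loop of level $m\le n$, the Riemann sum and the Stieltjes integral differ by at most $4\cdot2^{-m-n}$. Consequently, uniformly in $t$,
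  \begin{equation}\label{eq:example sums}
    I^n_t=\sum_{m=1}^n\big(Z_m(t)-2^{m-n}F_m(t)\Id\big)+O(2^{-n}).
  \end{equation}

  \textit{3. The limit.} Let $F(t)$ be the supremum of the labels of all blocks with left endpoint smaller than $t$, with $\sup\emptyset:=0$. At time $t$ the blocks with label below $F(t)$ are completed, and those with label above $F(t)$ have not begun. Hence $|F_m(t)-F(t)|\le L_m^{-1}$, and $F_m(t)=F(t)$ if $L_mF(t)$ is an integer. In particular, $F$ is continuous. With $I:=\sum_mZ_m-2F\,\Id$, formula~\eqref{eq:example sums} yields
  \begin{equation*}
    |I^n_t-I_t|\lesssim2^{-n}+\sum_{m>n}|Z_m(t)|+\sum_{m=1}^n2^{m-n}|F_m(t)-F(t)|.
  \end{equation*}
  At most one $Z_m(t)$ is non-zero, so (a) and the uniform convergence follow. If $t$ lies in a block or $t=T$, then $F(t)$ is a dyadic rational. Hence $F_m(t)=F(t)$ and $Z_m(t)=0$ for all large $m$, which gives~(b). Finally, if $[s,t]$ is the counterclockwise part of a block of level $m$, then $X_s=0$ and $F(s)=F(t)$, so $\XX_{s,t}=J/(2L_m)$. These intervals do not overlap, and there are $L_m$ of them for each $m$. This gives~(c).
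\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}~(ii)]
  Apply Lemma~\ref{lem:example} with $L_m$ the largest power of two not exceeding $\min\{a_0/a_{2m},4^m/2\}$. Then $a_{2m}\lesssim L_m^{-1}\lesssim a_{2m}+4^{-m}$. By monotonicity $\sum_ma_{2m}^{p/2-1}=\infty$, so (c) gives $\|\XX\|_{p/2\var}=\infty$. In~(a) we have $L_m^{-1}\lesssim a_n+2^{-n}$ for $m\ge n/2$, and the terms with $m<n/2$ add up to $O(2^{-n/2})$.
\end{proof}

\begin{remark}\label{rem:comparison}~
  \begin{enumerate}[leftmargin=0.8cm]
    \item In the arXiv text of \cite[Theorem~3.1]{LP}, the bound $|I^n_t-I_t|\le c\,2^{-n(1-\varepsilon)}$ is required only for $t$ in a dense set containing $T$ and for $n\ge N(t,\varepsilon)$. This is not sufficient. Indeed, let $L_m$ be the largest power of two not exceeding $\log(m+2)$. The path of Lemma~\ref{lem:example} satisfies that hypothesis by~(b), but $\|\XX\|_{r\var}=\infty$ for all $r>1$ by~(c). The examples of~\cite{LP} remain valid: for semimartingales and price paths the uniform bound is verified there, and the Gaussian lift is also provided by \cite[Theorem~60]{FS}.
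    \item The proof of~\eqref{eq:control} applies to a single entry of $\XX$, with $e_n$ the error of that entry. If $X$ has finite $q$-variation, $q>2$, then $\nu_n(0,T]\le2^{n(q-2)}\|X\|_{q\var}^q$ by~\eqref{eq:dyadic}. So if $X$ has finite $q$-variation for all $q>2$, any uniform geometric rate for one entry gives finite $p/2$-variation of this entry for all $p>2$.
    \item Estimating the $p$-variation of a path by counting its moves of size $2^{-n}$ is a classical device in proofs of L\'epingle's inequality~\cite{Lepingle}, see e.g.~\cite{PX}.
  \end{enumerate}
\end{remark}

\section{It\^o rough paths of finite $\psi$-variation}\label{sec:psi}

We use the following version of Taylor's function:
\begin{equation*}
  \psi(u):=\frac{u^2}{\log\log(e^e+1/u)},\quad u>0,\qquad\psi(0):=0 .
\end{equation*}
It is continuous and increasing, $\psi(u)\le u^2$, $\psi(2)>1$, and $\psi(\theta u)\le\theta^2\psi(u)$ for $\theta\in[0,1]$. For a lift $\X=(X,\XX)$ we put
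\begin{equation*}
  \|\X_{s,t}\|:=\max_{1\le a,b\le d}\max\big\{|X^a_{s,t}|,|\XX^{a,b}_{s,t}|^{1/2}\big\},\qquad
  V_\psi(\X):=\sup_{\mathcal P}\sum_{[s,t]\in\mathcal P}\psi(\|\X_{s,t}\|).
\end{equation*}
Finiteness of $V_\psi(\X)$ implies $\X\in\mathcal W^p([0,T];\R^d)$ for all $p\in(2,3)$.

Even the rate $e_n\lesssim2^{-n}$ does not imply $V_\psi(\X)<\infty$: take $L_m=4^m/2$ in Lemma~\ref{lem:example} and use (a), (d) and $\sum_m4^m\psi(2^{-m})=\infty$. We therefore test the path against one more sequence of non-anticipating integrands.

A \emph{rule} is a sequence $H=(H_k)_{k\ge1}$ of Borel maps $H_k\colon(\R^d)^k\to\R^d$, and $\|H\|_\infty:=\sup_k\|H_k\|_\infty$. For a finite sequence $x=(x_0,\dots,x_N)$ in $\R^d$ we write
\begin{equation*}
  y_k:=x_k-x_{k-1},\qquad[x]_l:=\sum_{k=1}^l|y_k|^2,\qquad H\cdot x:=\sum_{k=1}^N\langle H_k(x_0,\dots,x_{k-1}),y_k\rangle .
\end{equation*}
For a c\`adl\`ag path $X$ let $x^{(n)}:=(X_{\tau^n_0},\dots,X_{\tau^n_{N_n}})$.

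\begin{theorem}\label{thm:psi}
  There are rules $H^j$, $j\ge0$, depending only on $d$ and satisfying $\|H^j\|_\infty\le2^{-j}$, with the following property. If $X\in D([0,T];\R^d)$, if $I^n$ converges uniformly, and if
  \begin{equation}\label{eq:psi assumption}
    \sup_n2^{n/2}e_n<\infty\qquad\text{and}\qquad\sum_{j=0}^\infty|H^j\cdot x^{(6j)}|<\infty,
  \end{equation}
  then the It\^o lift of $X$ satisfies $V_\psi(\X)<\infty$.
\end{theorem}

As in Taylor's proof~\cite{Taylor}, we split the intervals of a partition into those whose contribution is dominated by the elapsed time, here measured by the quadratic variation, and the remaining ``fast'' ones. Taylor counts the latter by Gaussian tail bounds. We count them by a deterministic inequality for finite sequences, in the spirit of the pathwise martingale inequalities of Beiglb\"ock and Siorpaes~\cite{BS}.

The lift of a finite sequence $x$ is
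\begin{equation*}
  \x_{i,l}:=\Big(x_l-x_i,\ \sum_{k=i+1}^l(x_{k-1}-x_i)\otimes y_k\Big),\qquad0\le i\le l\le N,
\end{equation*}
and $\|\x_{i,l}\|$ and $V_\psi(\x)$ are defined as above. Chen's relation gives, for $i\le k\le l$,
\begin{equation}\label{eq:triangle}
  \|\x_{i,l}\|\le\|\x_{i,k}\|+\|\x_{k,l}\|,\qquad\|\x_{k,l}\|\le2\max\{\|\x_{i,k}\|,\|\x_{i,l}\|\}.
\end{equation}
For $j\ge0$ we fix the parameters
\begin{equation*}
  \kappa:=8d(d+1),\quad\delta_j:=2^{-j},\quad\lambda_j:=\kappa+8\log(j+1),\quad\varepsilon_j:=\frac{\delta_j}{\lambda_j},\quad h_j:=\frac{\delta_j^2}{4\lambda_j}.
\end{equation*}
By the definition of $\psi$, and since $\varepsilon_{j+1}\le\varepsilon_j/2$, there is a constant $c_0=c_0(d)$ such that
\begin{equation}\label{eq:parameters}
  \psi(10\delta_j)\le c_0h_j\quad\text{for }j\ge0,\qquad\sum_{j=0}^\infty\varepsilon_j\1_{\{\varepsilon_j<u\}}\le2u\quad\text{for }u\ge0 .
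\end{equation}
An index interval $[i,l]$ is called \emph{$j$-fast} if $\|\x_{i,l}\|\ge4\delta_j$ and $[x]_l-[x]_i\le h_j$. Let $f_j(x)$ be the largest number of non-overlapping $j$-fast intervals.

\begin{lemma}\label{lem:fast}
  For each $j\ge0$ there is a rule $H^j$ with $\|H^j\|_\infty\le2^{-j}$ such that every finite sequence $x=(x_0,\dots,x_N)$ satisfies
  \begin{equation*}
    4h_jf_j(x)\le\frac{\kappa(1+[x]_N)}{(j+1)^2}+\kappa\,\varepsilon_j\sum_{k=1}^N|y_k|\1_{\{|y_k|>\varepsilon_j/2\}}+H^j\cdot x .
  \end{equation*}
\end{lemma}

\begin{proof}
  We omit the index $j$ from $\delta,\lambda,\varepsilon$ and $h$.

  \textit{1. An elementary inequality.} Let $g(v):=\log(1+e^v)$. Then $\max\{v,0\}\le g(v)\le e^v$ and $0<g'<1$. For all real $v,w$,
  \begin{equation}\label{eq:g}
    g(v+w-w^2)-g(v)\le g'(v)w+|w|\1_{\{|w|>1/2\}}.
  \end{equation}
  Indeed, the left-hand side equals $\log(1+g'(v)(e^{w-w^2}-1))$. For $w\ge-1/2$ this is at most $g'(v)w$, because $e^{w-w^2}\le1+w$. For $w<-1/2$ it is negative, while the right-hand side is positive.

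  \textit{2. Cycles.} Put $\sigma_0:=0$ and
  \begin{equation*}
    \sigma_{m+1}:=\min\{k\in(\sigma_m,N]:\|\x_{\sigma_m,k}\|\ge\delta\ \text{ or }\ [x]_k-[x]_{\sigma_m}>h\},\qquad\min\emptyset:=\infty .
  \end{equation*}
  For $\sigma_m\le N$ we call $[\sigma_m,\sigma_{m+1}\wedge N]$ a cycle. It is \emph{short} if $\sigma_{m+1}\le N$ and $[x]_{\sigma_{m+1}}-[x]_{\sigma_m}\le h$, in which case $\|\x_{\sigma_m,\sigma_{m+1}}\|\ge\delta$. Let $f$ be the number of short cycles. There are at most $f+[x]_N/h+1$ cycles altogether.

  Every $j$-fast interval $[i,l]$ contains a short cycle. To see this, let $\sigma_m\le i<\sigma_{m+1}$. If $l<\sigma_{m+1}$, then $\|\x_{i,l}\|<2\delta$ by~\eqref{eq:triangle}. If $\sigma_{m+1}\le l<\sigma_{m+2}$, then
  \begin{equation*}
    \|\x_{i,l}\|\le\|\x_{i,\sigma_{m+1}-1}\|+|y_{\sigma_{m+1}}|+\|\x_{\sigma_{m+1},l}\|<2\delta+\sqrt h+\delta<4\delta .
  \end{equation*}
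  Both are impossible. So $[\sigma_{m+1},\sigma_{m+2}]\subset[i,l]$, and this cycle is short. It follows that $f_j(x)\le f$.

  \textit{3. The rule.} Consider a cycle $[\sigma,\sigma']$. For $\sigma\le k\le\sigma'$ let $z_k$ be a fixed coordinate of the first level of $\x_{\sigma,k}$ divided by $\pm\delta$, or a fixed coordinate of its second level divided by $\pm\delta^2$. There are $2(d+d^2)=\kappa/4$ such choices. For $\sigma<k\le\sigma'$ we have $\|\x_{\sigma,k-1}\|<\delta$, and therefore
  \begin{equation*}
    w_k:=\lambda(z_k-z_{k-1})=\varepsilon^{-1}\langle\eta_k,y_k\rangle\qquad\text{with }|\eta_k|\le1 .
  \end{equation*}
  Here $\eta_k$ is a signed basis vector, multiplied in the case of the second level by a coordinate of $(x_{k-1}-x_\sigma)/\delta$. Put $v_k:=-\lambda/4+\sum_{i=\sigma+1}^k(w_i-w_i^2)$. Summing~\eqref{eq:g} over the cycle gives
  \begin{equation}\label{eq:cycle}
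    g(v_{\sigma'})\le e^{-\lambda/4}+\frac1\varepsilon\sum_{k=\sigma+1}^{\sigma'}\Big(\langle g'(v_{k-1})\eta_k,y_k\rangle+|y_k|\1_{\{|y_k|>\varepsilon/2\}}\Big).
  \end{equation}
  The left-hand side is always non-negative. If the cycle is short, then $\sum_kw_k^2\le h/\varepsilon^2=\lambda/4$, and $z_{\sigma'}\ge1$ for at least one choice of $z$. For this choice $g(v_{\sigma'})\ge v_{\sigma'}\ge\lambda/2$.

  Define $H^j_k:=4\varepsilon\sum g'(v_{k-1})\eta_k$, the sum running over the $\kappa/4$ choices of $z$. The last $\sigma_m$ smaller than $k$, and hence $v_{k-1}$ and $\eta_k$, are Borel functions of $x_0,\dots,x_{k-1}$ which do not depend on $N$. So $H^j$ is a rule, and $\|H^j\|_\infty\le\kappa\varepsilon\le2^{-j}$. Adding~\eqref{eq:cycle} over all choices and all cycles, we obtain
  \begin{equation*}
    \frac\lambda2f\le\frac\kappa4e^{-\lambda/4}\Big(f+\frac{[x]_N}h+1\Big)+\frac{H^j\cdot x}{4\varepsilon^2}+\frac\kappa{4\varepsilon}\sum_{k=1}^N|y_k|\1_{\{|y_k|>\varepsilon/2\}}.
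  \end{equation*}
  As $\kappa\le\lambda$, the multiple of $f$ on the right is at most $\lambda f/4$, and we move it to the left. Multiplying by $4\varepsilon^2$ gives the assertion, because $\lambda\varepsilon^2=4h$, $\varepsilon^2/h=4/\lambda\le1$, $\varepsilon\le1$ and $e^{-\lambda/4}\le(j+1)^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:psi}]
  We use the rules of Lemma~\ref{lem:fast}. Constants in this proof may depend on~$X$.

  \textit{1.} Let $k_n(t)$ be the index of the last dyadic time of level $n$ in $[0,t]$, and let $Q:=|X|^2-|X_0|^2-2\operatorname{tr}I$. By \eqref{eq:dyadic}, replacing $t$ by $\tau^n_{k_n(t)}$ changes $X_t$, $I^n_t$ and $Q^n_t$ by $O(2^{-n})$. Hence \eqref{eq:trace} and~\eqref{eq:psi assumption} give, uniformly in $s\le t$ and in each coordinate,
  \begin{equation}\label{eq:approximation}
    \x^{(n)}_{k_n(s),k_n(t)}=(X_{s,t},\XX_{s,t})+O(2^{-n/2}),\qquad[x^{(n)}]_{k_n(t)}=Q_t+O(2^{-n/2}).
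  \end{equation}
  In particular, $Q$ is non-decreasing. The increments $y_k$ of $x^{(n)}$ satisfy $|y_k-\Delta X_{\tau^n_k}|\le2^{-n}\le|y_k|$, and every jump of size larger than $2^{1-n}$ occurs at a dyadic time of level $n$. Therefore $\sum_t|\Delta X_t|^2\le4\sup_nQ^n_T<\infty$.

  \textit{2.} For $n=6j$ the errors in~\eqref{eq:approximation} are $O(8^{-j})=o(h_j)$. So there is $j_0$ such that, for $j\ge j_0$, we have $2^{-6j}\le\varepsilon_j/4$ and
  \begin{equation}\label{eq:transfer}
    \|\X_{s,t}\|\ge5\delta_j\ \text{ and }\ Q_{s,t}\le h_j/2\quad\Longrightarrow\quad[k_{6j}(s),k_{6j}(t)]\text{ is $j$-fast for }x^{(6j)}.
  \end{equation}
  If $j\ge j_0$ and an increment $y_k$ of $x^{(6j)}$ satisfies $|y_k|>\varepsilon_j/2$, then $|\Delta X_{\tau^{6j}_k}|>|y_k|/2>\varepsilon_j/4$. Thus Lemma~\ref{lem:fast} gives
  \begin{equation*}
    4h_jf_j(x^{(6j)})\le\frac{\kappa(1+Q^{6j}_T)}{(j+1)^2}+2\kappa\sum_t|\Delta X_t|\,\varepsilon_j\1_{\{\varepsilon_j<4|\Delta X_t|\}}+|H^j\cdot x^{(6j)}| .
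  \end{equation*}
  By~\eqref{eq:parameters}, the middle terms add up over $j$ to at most $16\kappa\sum_t|\Delta X_t|^2$. Together with~\eqref{eq:psi assumption}, this shows that $A:=\sum_{j\ge j_0}h_jf_j(x^{(6j)})$ is finite.

  \textit{3.} Let $\mathcal P$ be a partition. On the intervals with $\|\X_{s,t}\|\ge10\delta_{j_0}$ we have $\psi(\|\X_{s,t}\|)\lesssim\|\X_{s,t}\|^3$. By Theorem~\ref{thm:rate}~(i) with $p=3$, their total contribution is bounded independently of~$\mathcal P$. For every other interval with $\|\X_{s,t}\|>0$ there is a unique $j\ge j_0$ with $5\delta_j\le\|\X_{s,t}\|<10\delta_j$, and then $\psi(\|\X_{s,t}\|)\le c_0h_j$. Those with $Q_{s,t}>h_j/2$ contribute at most $2c_0Q_T$ in total. By~\eqref{eq:transfer}, at most $f_j(x^{(6j)})$ intervals remain for each $j$, and altogether they contribute at most $c_0A$.
\end{proof}

For finite sequences the same argument gives a pathwise form of L\'epingle's inequality at the endpoint.

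\begin{proposition}\label{prop:pathwise}
  There are a constant $C\ge1$ and a rule $H$ with $\|H\|_\infty\le C$, both depending only on $d$, such that
  \begin{equation*}
    V_\psi(\x)\le C(1+[x]_N)+H\cdot x
  \end{equation*}
  for every sequence $x=(x_0,\dots,x_N)$ with $\max_{i\le l}\|\x_{i,l}\|<8$.
\end{proposition}

\begin{proof}
  For an interval with $\|\x_{i,l}\|>0$ choose $j\ge0$ with $4\delta_j\le\|\x_{i,l}\|<8\delta_j$. Then $\psi(\|\x_{i,l}\|)\le c_0h_j$, and either $[x]_l-[x]_i>h_j$ or the interval is $j$-fast. Hence $V_\psi(\x)\le c_0[x]_N+c_0\sum_jh_jf_j(x)$. Now sum Lemma~\ref{lem:fast} over $j$, use~\eqref{eq:parameters}, and take $H:=\frac{c_0}4\sum_jH^j$.
\end{proof}

\begin{remark}
  The bound $e^{w-w^2}\le1+w$ is a standard tool of game-theoretic probability, see~\cite{SV}, but it fails for large negative $w$. We use $g$ in place of the exponential function because its derivative is bounded. A large jump $y$ then costs only $O(\varepsilon_j|y|)$ at scale~$j$, and these costs add up to $O(|y|^2)$.
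\end{remark}

\subsection{Semimartingales}

We work on a filtered probability space $(\Omega,\F,(\F_t)_{t\in[0,T]},\P)$ under the usual conditions.

\begin{proposition}\label{prop:semimartingale}
  Let $X$ be an $\R^d$-valued semimartingale. Almost surely, its It\^o lift exists, $I$ is the It\^o integral $\int_0^\cdot X_-\otimes\dd X$, and $V_\psi(\X)<\infty$.
\end{proposition}

\begin{proof}
  We first recall the argument used for semimartingales in~\cite{LP}. Let $K^n$ be real predictable processes with $|K^n|\le2^{-n}$. Then, for every $i$, almost surely
  \begin{equation}\label{eq:small integrals}
    \Big\|\int_0^\cdot K^n\,\dd X^i\Big\|_\infty\le2^{-n/2}\qquad\text{for all large }n.
  \end{equation}
  Indeed, $X^i-X^i_0$ is the sum of a locally square integrable martingale $M$ and a process of finite variation \cite[Theorem~III.29]{Protter}. The latter contributes $O(2^{-n})$. After localization, Doob's inequality gives $\P(\|\int K^n\,\dd M\|_\infty>2^{-n/2-1})\lesssim2^{-n}$, and the Borel-Cantelli lemma applies.

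  The integrand of $I^n$ differs from $X_-$ by at most $2^{-n}$ on $(0,T]$. So \eqref{eq:small integrals} identifies $I$ and gives the first condition in~\eqref{eq:psi assumption}. For $n=6j$, the number $H^j\cdot x^{(n)}$ is the value at time $\tau^n_{N_n}$ of the integral against $X$ of
  \begin{equation}\label{eq:integrand}
    \sum_{k\ge1}H^j_k(X_{\tau^n_0},\dots,X_{\tau^n_{k-1}})\1_{(\tau^n_{k-1},\tau^n_k]}.
  \end{equation}
  This process is predictable and bounded by $2^{-j}$. So \eqref{eq:small integrals}, with $j$ in place of $n$, gives the second condition, and Theorem~\ref{thm:psi} applies.
\end{proof}

The function $\psi$ cannot be improved on either level. If $\varphi(u)/\psi(u)\to\infty$ as $u\to0$, then almost surely Brownian motion has infinite $\varphi$-variation~\cite{Taylor}, and so does the square root of the modulus of L\'evy's area \cite[Theorem~1]{FO}.

For a quantitative statement we introduce the homogeneous quantity
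\begin{equation*}
  \|\X\|_{\psi\var}:=\inf\Big\{R>0:\sup_{\mathcal P}\sum_{[s,t]\in\mathcal P}\psi(\|\X_{s,t}\|/R)\le1\Big\},
\end{equation*}
and likewise for finite sequences.

\begin{theorem}\label{thm:BDG}
  Let $q\in[1,\infty)$, and let $M$ be an $\R^d$-valued c\`adl\`ag local martingale with It\^o lift $\M=(M,\mathbb M)$ and $[M]:=\sum_i[M^i]$. With constants depending only on $q$ and $d$,
  \begin{equation}\label{eq:BDG}
    \E\big[[M]_T^{q/2}\big]\lesssim\E\big[\|\M\|_{\psi\var}^q\big]\lesssim\E\big[[M]_T^{q/2}\big],
  \end{equation}
  and, for all $p\in(2,3]$,
  \begin{equation}\label{eq:p BDG}
    \Big\|\|M\|_{p\var}+\|\mathbb M\|_{p/2\var}^{1/2}\Big\|_{L^q}\lesssim\sqrt{\log\frac e{p-2}}\;\big\|[M]_T^{1/2}\big\|_{L^q}.
  \end{equation}
  The order of the constant in~\eqref{eq:p BDG} as $p\downarrow2$ is optimal.
\end{theorem}

\begin{proof}
  We may assume $M_0=0$. Since $\psi(2)>1$, we have $\|\M_{s,t}\|\le2\|\M\|_{\psi\var}$. So the first inequality in~\eqref{eq:BDG} follows from the classical Burkholder-Davis-Gundy (BDG) inequality.

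  \textit{1.} Let $x=(x_0,\dots,x_N)$ be a martingale in $L^q$ with $x_0=0$. Put $x^*:=\max_k|x_k|$ and $y^*_k:=\max_{1\le i\le k}|y_i|$, with $y^*_0:=0$. The Davis decomposition (see \cite{Burkholder73}) writes $y_k=y_k'+y_k''$, where $(y'_k)$ is a martingale difference sequence with $|y'_k|\le4y^*_{k-1}$, and $\|\sum_k|y''_k|\|_{L^q}\lesssim\|y^*_N\|_{L^q}$. Let
  \begin{equation*}
    Y:=x^*+[x]_N^{1/2}+\sum_k|y''_k|.
  \end{equation*}
  Then $Y$ dominates $y^*_N$ and $(\sum_k|y'_k|^2)^{1/2}$, and $\|Y\|_{L^q}\lesssim\|x^*\|_{L^q}$ by the BDG inequality. For $R>0$ put $\pi(R):=\E[(1\wedge (Y/R))^{q+1}]$, so that $\P(Y>R)\le\pi(R)$. We claim that, for every predictable $(K_k)$ with $|K_k|\le1$,
  \begin{equation}\label{eq:transform}
    \P\Big(\max_l\Big|\sum_{k\le l}\langle K_k,y_k\rangle\Big|>2R,\ Y\le R\Big)\lesssim\pi(R).
  \end{equation}
  Let $K'_k:=K_k$ if $y^*_{k-1}\le R$ and $\sum_{i<k}|y'_i|^2\le R^2$, and $K'_k:=0$ otherwise. On $\{Y\le R\}$ we have $K'=K$ and $\sum_k|y''_k|\le R$. So on the event in~\eqref{eq:transform} the maximum modulus of the martingale $\sum_{k\le l}\langle K'_k,y'_k\rangle$ exceeds $R$. Its square function is at most $Y\wedge\sqrt{17}R$. Markov's inequality and the BDG inequality with exponent $q+1$ give~\eqref{eq:transform}.

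  \textit{2.} Let $C$ and $H$ be as in Proposition~\ref{prop:pathwise}. We apply~\eqref{eq:transform} to $K_k=C^{-1}H_k(x_0/R,\dots,x_{k-1}/R)$, and to the $d^2$ integrands obtained by multiplying a basis vector by $R^{-1}x^a_{k-1}\1_{\{|x_{k-1}|\le R\}}$, $1\le a\le d$. Outside an event of probability $\lesssim\pi(R)$, we then have $Y\le R$, $H\cdot(x/R)\le2C$ and $\max_l\|\x_{0,l}\|\le\sqrt2R$. By~\eqref{eq:triangle}, Proposition~\ref{prop:pathwise} applies there to the sequence $x/R$ and bounds the $\psi$-variation of its lift by $4C$. Hence
  \begin{equation*}
    \P\big(\|\x\|_{\psi\var}>2\sqrt C R\big)\lesssim\pi(R).
  \end{equation*}
  Since $\int_0^\infty R^{q-1}\pi(R)\,\dd R=(1+1/q)\E[Y^q]$, we conclude that $\E[\|\x\|_{\psi\var}^q]\lesssim\E[(x^*)^q]$.

  \textit{3.} For the second inequality in~\eqref{eq:BDG} we may assume $\|M\|_\infty\in L^q$. Apply step~2 to the martingale $(M_{\tau^n_k\wedge T})_{k\le N}$ and let $N\to\infty$. This gives $\E[\|\x^{(n)}\|_{\psi\var}^q]\lesssim\E[\|M\|_\infty^q]$ for the sequences $x^{(n)}$ associated with $M$. By~\eqref{eq:approximation}, almost surely $\|\M\|_{\psi\var}\le\liminf_n\|\x^{(n)}\|_{\psi\var}$. Fatou's lemma and the BDG inequality complete the proof of~\eqref{eq:BDG}.

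  \textit{4.} Let $\theta:=p-2$. For $z\ge e^e$ we have $\log\log z\le\log(1/\theta)+z^\theta$. With $z=e^e+1/u$ this gives $u^p\lesssim\log(e/\theta)\psi(u)$ for $0<u\le2$. Therefore
  \begin{equation*}
    \|M\|_{p\var}+\|\mathbb M\|_{p/2\var}^{1/2}\lesssim(\log(e/\theta))^{1/p}\|\M\|_{\psi\var},
  \end{equation*}
  and \eqref{eq:p BDG} follows. For the optimality, let $B$ be a Brownian motion on $[0,1]$. By a theorem of Qian~\cite{Qian} (see \cite{LL} for the exact constant), there is $c>0$ such that the $2$-variation of $(B_{k/n})_{k\le n}$ exceeds $c\sqrt{\log\log n}$ with probability tending to one. By H\"older's inequality, $\|B\|_{p\var}$ is at least $n^{1/p-1/2}$ times this $2$-variation. It remains to take $n=\lceil e^{1/\theta}\rceil$.
\end{proof}

\begin{remark}
  For the path $X$ alone, Proposition~\ref{prop:semimartingale} follows from Taylor's theorem and Monroe's representation of real semimartingales as time-changed Brownian motions~\cite{Monroe}. What is added here is the second level in the presence of jumps. For fixed $p>2$, inequality~\eqref{eq:p BDG} is known, see \cite{Lepingle} for the first level and \cite{CF,FZ,FZK} for the second. A constant of order $(p-2)^{-1/2}$ for the first level is stated in \cite[Section~2]{ZK}.
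\end{remark}

\subsection{Typical price paths}

We use the definitions of \cite[Section~2]{Vovk}, with $d$ assets. Let $S$ be the coordinate process on $\Omega_+:=D([0,T];\R^d_+)$, and let $\F_t$ be the universal completion of $\sigma(S_u:u\le t)$. For this filtration, entrance times of adapted c\`adl\`ag processes into closed sets are stopping times, and so are the dyadic times.

A \emph{simple strategy} is a process $K=\sum_k\gamma_k\1_{(\sigma_k,\sigma_{k+1}]}$. Here $0=\sigma_0\le\sigma_1\le\dots$ are stopping times with values in $[0,T]\cup\{\infty\}$, only finitely many of which are finite on each path, and $\gamma_k$ is bounded and $\F_{\sigma_k}$-measurable. A \emph{simple capital process} is a constant plus the integral of a simple strategy against $S$. A \emph{positive capital process} is a countable sum of simple capital processes with summable initial values, each of which is non-negative on all of $[0,T]\times\Omega_+$.

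\begin{definition}
  A set $E\subset\Omega_+$ is \emph{null} if some positive capital process is infinite at time $T$ on all of $E$. A property holds for \emph{typical price paths} if it holds outside a null set.
\end{definition}

Countable unions of null sets are null. Passing to rescaled partial sums, one sees that a null set also has measure zero for the outer measure used in \cite{PP,LPP,LP}. So the next theorem holds in the sense of these papers as well.

\begin{theorem}\label{thm:typical}
  For typical price paths in $\Omega_+$ the It\^o lift $\mathbf S$ exists and $V_\psi(\mathbf S)<\infty$. In particular, typical non-negative c\`adl\`ag price paths have finite $\psi$-variation. The latter statement fails for every $\varphi$ with $\varphi(u)/\psi(u)\to\infty$ as $u\to0$.
\end{theorem}

We need a model-free substitute for~\eqref{eq:small integrals}. It comes from the following hedging version of Burkholder's weak-type inequality for martingale transforms~\cite{Burkholder79}. The quadratic function in the proof is of the kind he introduced for that inequality. Related estimates for the outer measure of~\cite{PP} can be found in~\cite{LPP}.

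\begin{lemma}\label{lem:weak type}
  Let $K$ be a real simple strategy with $|K|\le1$, let $1\le i\le d$ and $a,b>0$. There is a non-negative simple capital process $W$ with $W_0=2b/a$ such that $W_T\ge1$ on
  \begin{equation*}
    \{S^i_0\le b\}\cap\Big\{\Big\|\int_0^\cdot K\,\dd S^i\Big\|_\infty>a\Big\}.
  \end{equation*}
\end{lemma}

\begin{proof}
  If $b\ge a$, a constant process will do, and on $\{S^i_0>b\}$ we do not trade. So assume $S^i_0\le b<a$. Write $K=\sum_k\gamma_k\1_{(\sigma_k,\sigma_{k+1}]}$ with $|\gamma_k|\le1$, and put
  \begin{equation*}
    Z:=\int_0^\cdot K\,\dd S^i,\qquad\rho:=\inf\{t:S^i_t+|Z_t|\ge a\},\qquad U(s,z):=\frac{z^2+2as-s^2}{a^2}.
  \end{equation*}
  We have $U(s,z)\ge0$ for $0\le s\le a$, and $U(s,z)=1$ if $s+|z|=a$. On $\{\sigma_k<\rho\}$ let $(s_k,z_k):=(S^i_{\sigma_k},Z_{\sigma_k})$, and hold
  \begin{equation*}
    \vartheta_k:=2a^{-2}(a-s_k+\gamma_kz_k)\in(0,4/a]
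  \end{equation*}
  units of the $i$-th asset during $(\sigma_k,\sigma_{k+1}\wedge\rho]$. Do not trade after $\rho$. This is a simple strategy, and we let $W$ be its capital process with $W_0=2b/a\ge U(S^i_0,0)$. For every real $\xi$,
  \begin{equation}\label{eq:U}
    U(s_k+\xi,z_k+\gamma_k\xi)=U(s_k,z_k)+\vartheta_k\xi-(1-\gamma_k^2)\frac{\xi^2}{a^2}\le U(s_k,z_k)+\vartheta_k\xi .
  \end{equation}
  By induction over $k$, this gives $W_t\ge U(S^i_t,Z_t)\ge0$ for all $t<\rho$.

  Suppose now that $\rho\le T$, say $\sigma_k<\rho\le\sigma_{k+1}$, and let $\xi_\rho:=S^i_\rho-s_k$. The function $\xi\mapsto s_k+\xi+|z_k+\gamma_k\xi|$ is continuous and non-decreasing. It is smaller than $a$ at $0$ and, by right-continuity of the paths, at least $a$ at $\xi_\rho$. Hence it equals $a$ at some $\xi'\in(0,\xi_\rho]$. As $\vartheta_k>0$, \eqref{eq:U} yields
  \begin{equation*}
    W_\rho\ge U(s_k,z_k)+\vartheta_k\xi_\rho\ge U(s_k+\xi',z_k+\gamma_k\xi')=1 .
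  \end{equation*}
  Thus $W$ is non-negative, and $W_T\ge1$ on $\{\rho\le T\}$, which contains the set in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
  Let $K^n$ be real simple strategies with $|K^n|\le2^{-n}$, and fix $i$ and an integer $b\ge1$. Apply Lemma~\ref{lem:weak type} to $2^nK^n$ with $a=2^{n/2}$. The initial values $2b\,2^{-n/2}$ are summable, so the sum of the resulting processes is a positive capital process. It is infinite at time $T$ whenever $S^i_0\le b$ and $\|\int K^n\,\dd S^i\|_\infty>2^{-n/2}$ for infinitely many $n$. Taking the union over $b$, we see that \eqref{eq:small integrals}, with $X=S$, holds for typical price paths.

  The entries of $\frac12(I^{n+1}-I^n)$ are integrals of simple strategies bounded by $2^{-n}$. Hence, for typical price paths, $\|I^{n+1}-I^n\|_\infty\lesssim2^{-n/2}$. So $I^n$ converges uniformly and the first condition in~\eqref{eq:psi assumption} holds. The processes~\eqref{eq:integrand} are simple strategies bounded by $2^{-j}$, which gives the second condition. Theorem~\ref{thm:psi} now shows $V_\psi(\mathbf S)<\infty$.

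  For the last assertion, consider the law under which all coordinates of $S$ equal one Brownian motion started at $1$ and absorbed at $0$. Under this law the terminal value of a positive capital process has finite expectation, so null sets have probability zero. On the other hand, the $\varphi$-variation of $S$ is almost surely infinite by Taylor's theorem~\cite{Taylor}.
\end{proof}

\begin{remark}
  Vovk's version of Taylor's function is comparable to $\psi$ on bounded intervals. So the case $d=1$ of Theorem~\ref{thm:typical} answers the question stated after \cite[Proposition~4]{Vovk}. That proposition is the corresponding result for continuous price paths, without the second level.
\end{remark}

\end{document}
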